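\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal H}
\newcommand{\bh}{B(\h)}
\newcommand{\bhd}{B(\h)^d}
\newcommand{\C}{\mathbb C}
\newcommand{\vare}{\varepsilon}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\vskip 5pt\par}

\title{Shifts and Free Power Series on Operator Domains\footnote{MSC 46H30, 47A56.
Key Words: NC functions, intertwining preserving, creation operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: We give a short proof of Agler and McCarthy's characterization of the functions
on a balanced operator domain that can be approximated by free polynomials.
The proof uses two explicit intertwiners and Taylor's theorem in one complex variable.

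\section{Introduction}

Why should a function of $d$ operators that respects intertwining relations be the sum
of a power series? For locally bounded functions of matrices, an answer is supplied by the calculus
initiated by J.L.~Taylor \cite{tay73} and developed by D.~Kaliuzhnyi-Verbovetskyi and
V.~Vinnikov \cite{kvv14}. For operators on an infinite dimensional Hilbert space, the
basic result is a theorem of J.~Agler and J.E.~McCarthy \cite[Thm.~4.1]{am15}.
The hard part of that theorem is to show that the terms of the series are free
polynomials, that is, polynomials in non-commuting variables with scalar coefficients.

The original proof passes through matrices. It shows that the function is Fr\'echet
holomorphic, and that all its derivatives preserve intertwinings and strong limits of sequences.
A theorem of \cite{kvv14} and of I.~Klep and \v S.~\v Spenko \cite{ks17} then identifies the
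derivatives at $0$ on tuples of matrices, and a density argument identifies them everywhere.

A second route is due to M.~Augat and McCarthy \cite{aum23}, who treat locally bounded
functions on domains in a class of operator algebras. They avoid the matricial theorem,
and obtain strong continuity as a conclusion. They too start from Fr\'echet holomorphy.
They then construct the difference-differential operators of all orders, prove that these are
multilinear, compute them at scalar points, and compare them with the derivatives.

In the proof given here, the coefficients are matrix entries of a single value of the function.
No derivatives are computed, and neither local boundedness nor continuity has to be established first.

Throughout, $\h$ is an infinite dimensional complex Hilbert space, not necessarily separable,
and $\h^\infty=\h\oplus\h\oplus\cdots$. A tuple $x=(x^1,\dots,x^d)\in\bhd$ has norm
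$\|x\|=\sum_j\|x^j\|$. Direct sums of tuples, and products of a tuple with an operator, are
formed coordinatewise, and $x^{(\infty)}=x\oplus x\oplus\cdots$.
A set $D$ is balanced if $\lambda D\subseteq D$ for $|\lambda|\le1$.
The next two definitions are those of \cite{am15}, with the addition of the term ampliation.

\begin{definition}\label{defip}
Let $D\subseteq\bhd$. A function $F:D\to\bh$ is intertwining preserving (IP) when it has
the following two properties.

(a) For $x,y\in D$ and $T\in\bh$, the relation $Ty=xT$ implies $TF(y)=F(x)T$.

(b) If $(x_n)$ is a bounded sequence in $D$, $s:\h\to\bigoplus_n\h$ is bounded and invertible,
and $y=s^{-1}(\bigoplus_n x_n)s$ lies in $D$, then $F(y)=s^{-1}(\bigoplus_n F(x_n))s$.

It is sequentially strong operator continuous (SSOC) when $F(x_n)\to F(x_0)$ strongly
for every sequence in $D$ that converges strongly to a point $x_0\in D$.
\end{definition}

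\begin{definition}\label{defsum}
A set $D\subseteq\bhd$ is closed with respect to countable direct sums when each bounded
sequence $(x_n)$ in $D$ admits a unitary $u:\h\to\h^\infty$ with $u^*(\bigoplus_n x_n)u\in D$.
If this is required only of constant sequences, we call $D$ closed under ampliation.
\end{definition}

We shall prove the following.

\vskip 5pt
{\bf Theorem \ref{thmmain}.} {\em
Suppose $D\subseteq\bhd$ is open, balanced and closed under ampliation.
For $F:D\to\bh$, these conditions are equivalent:

(i) $F$ is IP.

(ii) There are free polynomials $P_k$, homogeneous of degree $k$, such that
$\sum_{k=0}^\infty\|P_k(x)\|<\infty$ and $F(x)=\sum_{k=0}^\infty P_k(x)$ for every $x\in D$.

(iii) On each finite subset of $D$, $F$ is a uniform limit of free polynomials.

If $D$ is closed with respect to countable direct sums, they are also equivalent to:

(iv) $F$ is IP and SSOC.
}
\vskip 5pt

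The theorem of Agler and McCarthy is the equivalence of (ii), (iii) and (iv) when $D$ is closed
with respect to countable direct sums. Section~\ref{secball} explains why the weaker hypothesis
on $D$ is useful.

The two intertwiners we use are classical. The first comes from G.-C.~Rota's model
\cite{ro60} and its several variable form, G.~Popescu's Poisson kernel \cite{po99}.
Evaluating a given free power series at multiples of the creation operators is a basic
technique of \cite{po06}. The closest precedent for Lemma~\ref{lemfock} is a theorem of
P.~Muhly and B.~Solel \cite[Thm.~4.4]{ms13}. They use the Fock space to show, with no
regularity assumption, that a function respecting intertwiners on all absolutely continuous
row contractions comes from the non-commutative Hardy algebra.
The second intertwiner is evaluation at a point of the disk, used as in the familiar computation of the
commutant of the shift \cite{sw71}. We apply it to an infinite version of the bidiagonal
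matrices of \cite{tay73,kvv14}.
Our contribution is the observation that these two operators suffice to prove
(i) $\Rightarrow$ (ii). The other implications are easy, and for them we follow
\cite{am15,aum23}.

\section{Intertwiners and direct sums}

Let $\pi_0,\pi_1,\dots$ denote the coordinate maps from a direct sum of copies of $\h$ onto $\h$.
The following observation also appears in \cite{aum23}.

\begin{lemma}\label{lemsum}
In Definition~\ref{defip}, (a) implies (b).
\end{lemma}

\bp
With $y$ as in (b), we have $(\pi_n s)y=x_n(\pi_n s)$. So (a) gives
$\pi_n\, sF(y)s^{-1}=F(x_n)\pi_n$ for all $n$, which says that
$sF(y)s^{-1}=\bigoplus_n F(x_n)$.
\ep

\section{Two shifts give analyticity}

For a word $w=j_1\cdots j_k$ in the letters $1,\dots,d$, put $|w|=k$ and
$x^w=x^{j_1}\cdots x^{j_k}$. For the empty word, $x^\emptyset=I$. Then
\begin{equation}\label{eqwords}
\sum_{|w|=k}\|x^w\|\ \le\ \|x\|^k .
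\end{equation}
Choose an orthonormal family $\{e_w\}$ in $\h$, indexed by all the words. The creation
operators $L=(L^1,\dots,L^d)$ are the partial isometries that satisfy $L^je_w=e_{jw}$ and
vanish on the orthogonal complement of this family.

\begin{lemma}\label{lemfock}
Let $F$ be IP on a set $D\subseteq\bhd$ that contains $rL$, where $r>0$. Define
\begin{equation}\label{eqpk}
P_k(x)\ =\ r^{-k}\sum_{|w|=k}\langle F(rL)e_\emptyset,e_w\rangle\,x^w .
\end{equation}
If $x\in D$ and $\|x\|<r$, then $\sum_k P_k(x)$ converges absolutely to $F(x)$.
\end{lemma}

\bp
By \eqref{eqwords}, $\|P_k(x)\|\le\|F(rL)\|\,(\|x\|/r)^k$, so the series converges absolutely.
Fix $v\in\h$, and define
\[
T\xi\ =\ \sum_w r^{-|w|}\langle\xi,e_w\rangle\,x^wv,\qquad \xi\in\h .
\]
This operator is bounded, again by \eqref{eqwords}, and $Te_\emptyset=v$. For every $j$ and $w$,
\[
T(rL^j)e_w\ =\ r^{-|w|}x^jx^wv\ =\ x^jTe_w ,
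\]
and both $T$ and $L^j$ vanish on vectors orthogonal to all the $e_w$. Thus $T(rL)=xT$.
Since $F$ is IP,
\[
F(x)v\ =\ F(x)Te_\emptyset\ =\ TF(rL)e_\emptyset\ =\ \sum_{k=0}^\infty P_k(x)v .
\]
\ep

The ordinary shift lets us move away from the origin.

\begin{lemma}\label{lemline}
Let $F$ be IP on an open set $D\subseteq\bhd$ that is closed under ampliation. For $a\in D$
and $h\in\bhd$, the function $z\mapsto F(a+zh)$ is holomorphic near $z=0$.
\end{lemma}

\bp
Let $S(v_0,v_1,\dots)=(0,v_0,v_1,\dots)$ on $\h^\infty$. Take a unitary $u$ with
$u^*a^{(\infty)}u\in D$. As $D$ is open, there is an $\vare>0$ such that $D$ contains
\[
y\ =\ u^*\big(a^{(\infty)}+\vare Sh^{(\infty)}\big)u ,
\]
and also contains $a+\vare zh$ whenever $|z|<1$. For these $z$, let
$E_z=\sum_{n\ge0}z^n\pi_n$, a bounded operator from $\h^\infty$ to $\h$.
It satisfies $E_zS=zE_z$, and $E_zb^{(\infty)}=bE_z$ for every tuple $b$. Hence
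$(E_zu)y=(a+\vare zh)(E_zu)$, and so
\[
F(a+\vare zh)E_zu\ =\ E_zuF(y).
\]
Multiply on the right by $u^*\pi_0^*$. Because $E_z\pi_0^*=I$, the result is
\[
F(a+\vare zh)\ =\ \sum_{n=0}^\infty z^n\,\pi_nuF(y)u^*\pi_0^*,\qquad |z|<1 .
\]
This is a power series in $z$ whose coefficients have norm at most $\|F(y)\|$.
\ep

\section{Convergence on balanced domains}

We need Taylor's theorem in the following form \cite[Ch.~III]{hp57}: if a function with values in
a Banach space is holomorphic on the disk $|\lambda|<R$, then its Taylor series at $0$
converges absolutely to it at every point of that disk.

\begin{theorem}\label{thmmain}
Suppose $D\subseteq\bhd$ is open, balanced and closed under ampliation.
For $F:D\to\bh$, these conditions are equivalent:

(i) $F$ is IP.

(ii) There are free polynomials $P_k$, homogeneous of degree $k$, such that
$\sum_{k=0}^\infty\|P_k(x)\|<\infty$ and $F(x)=\sum_{k=0}^\infty P_k(x)$ for every $x\in D$.

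(iii) On each finite subset of $D$, $F$ is a uniform limit of free polynomials.

If $D$ is closed with respect to countable direct sums, they are also equivalent to:

(iv) $F$ is IP and SSOC.
\end{theorem}

\bp
(i) $\Rightarrow$ (ii). We may assume $D$ is non-empty, so that it is a neighborhood of $0$.
Fix $r>0$ with $rL\in D$, and define $P_k$ by \eqref{eqpk}.
Let $x\in D$. The set $\{\lambda\in\C:\lambda x\in D\}$ is open and contains the closed unit disk,
so it contains a disk $|\lambda|<R$ with $R>1$. Lemma~\ref{lemline}, with $a=\lambda_0x$ and $h=x$,
shows that $\lambda\mapsto F(\lambda x)$ is holomorphic near each point $\lambda_0$ of this disk.
By Lemma~\ref{lemfock}, its Taylor series at $0$ is $\sum_k\lambda^kP_k(x)$.
Taylor's theorem at $\lambda=1$ gives (ii).

(ii) $\Rightarrow$ (iii). Use the partial sums.

(iii) $\Rightarrow$ (i). If $x,y\in D$ and $Ty=xT$, then $Tp(y)=p(x)T$ for every free
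polynomial $p$. Letting $p$ tend to $F$ on $\{x,y\}$ gives (a), and Lemma~\ref{lemsum} gives (b).

As (iv) contains (i), it remains to deduce SSOC from (i) and (iii) when $D$ is closed with
respect to countable direct sums. Let $x_n\to x_0$ strongly in $D$. The sequence is bounded,
by the uniform boundedness principle, so there is a unitary $u$ with
\begin{equation}\label{eqy}
y\ =\ u^*(x_0\oplus x_1\oplus\cdots)u\ \in\ D .
\end{equation}
Given $\vare>0$, take a free polynomial $p$ with $\|F(y)-p(y)\|<\vare$. By (b),
\[
\sup_{n\ge0}\|F(x_n)-p(x_n)\|\ =\ \|F(y)-p(y)\|\ <\ \vare .
\]
Multiplication is jointly strongly continuous on bounded sets, so $p(x_n)\to p(x_0)$ strongly.
Therefore $\limsup_n\|F(x_n)v-F(x_0)v\|\le2\vare\|v\|$ for each $v\in\h$.
Let $\vare$ tend to $0$.
\ep

\section{Polydisks and balls}\label{secball}

For a finite matrix $\delta$ of free polynomials, let
$G_\delta^\sharp=\{x\in\bhd:\|\delta(x)\|<1\}$. These sets, which include the operator polydisk
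and the row ball, are the motivating examples in \cite{am15}. They are open and closed under
ampliation. They need not be closed with respect to countable direct sums in the literal sense of
Definition~\ref{defsum}: the direct sum of the strict contractions $(1-1/n)I$ has norm $1$.
Later treatments \cite{man20,aum23} work instead with an exhaustion of the domain.
The proof above applies to these sets as it stands.

\begin{cor}
If $G_\delta^\sharp$ is balanced, then (i), (ii) and (iii) are equivalent for functions
$F:G_\delta^\sharp\to\bh$. When they hold, $F(x_n)\to F(x_0)$ strongly whenever
$x_n\to x_0$ strongly and $\sup_{n\ge0}\|\delta(x_n)\|<1$.
\end{cor}

\bp
The equivalence is a case of Theorem~\ref{thmmain}. The bound on $\delta(x_n)$ makes
\eqref{eqy} true for every unitary $u:\h\to\h^\infty$, so the argument following \eqref{eqy}
gives the convergence.
\ep

The bound on $\delta(x_n)$ cannot be replaced by the condition that each $x_n$ lie in
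$G_\delta^\sharp$. On the open unit ball of $\bh$, the function $F(x)=(I-x)^{-1}$ satisfies (ii).
Let $q_1,q_2,\dots$ be mutually orthogonal projections of rank one, and let $x_n=(1-1/n)q_n$.
Then $x_n\to0$ strongly, but $\|F(x_n)\|=n$, so $F(x_n)$ has no strong limit.

\end{document}
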